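\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\msh}{\mu\mathit{sh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Mirror symmetry for local SYZ singularities]{A short proof of mirror symmetry for local SYZ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

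\begin{document}

\begin{abstract}
Abouzaid and Sylvan showed that the hypersurfaces $x_0\cdots x_m=1+y_1+\dots+y_n$ satisfy homological mirror symmetry, and that one immersed Lagrangian accounts for every point of the mirror. We give shorter proofs of both results. The skeleton is found by the triangle inequality, and the mirror map is shown to be an isomorphism by a rank count and the Ax--Grothendieck theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given integers $m,n\geq 0$, let
\[
X_{m,n}=\{(x_0,\dots,x_m,y_1,\dots,y_n)\in\bC^{m+1}\times(\bC^*)^n \mid x_0\cdots x_m=1+y_1+\dots+y_n\}.
\]
These are local models for singular torus fibrations in the Gross--Siebert programme, and mirror symmetry exchanges $m$ with $n$. Write $\cF(X_{m,n})$ for the split-closed derived wrapped Fukaya category over $\bC$, and $L^+$ for the locus where all coordinates are real and positive. The categorical statement is due to Abouzaid--Sylvan \cite{AS} and, independently, to Gammage \cite{Gam}.

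\begin{thm}\label{thm:HMS}
The Lagrangian $L^+$ split-generates $\cF(X_{m,n})$, and its wrapped Floer cohomology is $\cO(X_{n,m})$, in degree $0$. Hence $CW^*(L^+,-)$ is an equivalence $\cF(X_{m,n})\simeq D^b\mathrm{Coh}(X_{n,m})$.
\end{thm}

The main result of \cite{AS} concerns an immersed Lagrangian $L_{m,n}=T^m\times L_1^n$, where $L_1$ is Seidel's curve in the pair of pants \cite{Sei11}. We prove it in the following form.

\begin{thm}\label{thm:points}
There are a variety $\cM$ of local systems and bounding cochains on $L_{m,n}$, and an isomorphism $\phi\colon\cM\to X_{n,m}$, such that the object $E_\beta$ defined by $\beta\in\cM$ is mirror to
\[
\bigoplus_{k=0}^n\cO_{\phi(\beta)}^{\oplus\binom nk}[-k].
\]
In particular, the skyscraper sheaf of every point of $X_{n,m}$ is mirror to an object of $\cF(X_{m,n})$ supported on $L_{m,n}$, namely a summand of some $E_\beta$.
\end{thm}

In \cite{AS}, the map $\phi$ is controlled by lifting coordinates on $\cM$ to symplectic cohomology, using five kinds of partial compactification. We do not compute $\phi$ at all. If $\phi(\beta)=\phi(\beta')$, then $HF^*(E_\beta,E_{\beta'})$ has rank $2^{m+3n}$, which is already the rank of the Floer complex. The differential therefore vanishes, and applying it to the unit gives $\beta=\beta'$. Since $\cM$ is abstractly isomorphic to $X_{n,m}$, the injective map $\phi$ is surjective. The holomorphic polygons that we need are classified by three linear equations.

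Both earlier proofs of Theorem \ref{thm:HMS} rely on mirror symmetry for higher-dimensional pairs of pants \cite{LP,GS}. We avoid this by adding the variables $y_j$ one at a time. We also replace Gammage's Morse--Bott analysis by an explicit deformation of the equation, after which the skeleton is the locus of equality in the triangle inequality.

\begin{rem}
The Lagrangian $L_{m,n}$, the variety $\cM$ and the contributing polygons all come from \cite{AS}. The skeleton, and the plan of gluing microsheaves on it, come from \cite{Gam}. Our deformation is an analytic variant of the tailoring of \cite{Mik,A06}; for related computations of skeleta see \cite{GS,Zhou,HS}. Treating all bounding cochains as one family follows \cite{CHL}, and Kartal \cite{Kar} also obtains charts on mirrors from injective families of branes. The potential in Lemma \ref{lem:potential} is in the spirit of \cite{DS}, and the cell attachment in Lemma \ref{lem:blowup} is in the spirit of \cite{KaL}.
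\end{rem}

\begin{rem}\label{rem:foundations}
Like \cite{AS}, we take as given the Floer theory of compact exact immersed Lagrangians with clean self-intersections and rank one local systems \cite{AJ,Fuk,Gao}, which is needed to state Theorem \ref{thm:points}. Thus $CF^*(L,L)$ is a strictly unital model for cochains on $L\times_XL$, deformed by counts of stable holomorphic polygons. The area of a polygon is the action of its output minus the actions of its inputs. Our bounding cochains have positive action, so all sums are finite. Such objects are generated by cocores, and so belong to $\cF(X)$; see \cite{CDGG} and \cite[Theorem 1.1]{JKL}, where the double points are assumed transverse, as a small perturbation ensures. The microlocal results that we quote are listed in Section \ref{sec:inputs}. No lemma of \cite{AS} is used.
\end{rem}

\section{Mirrors of points}

Write $X=X_{m,n}$, $Y=X_{n,m}$ and $L=L_{m,n}$. In this section we deduce Theorem \ref{thm:points} from Theorem \ref{thm:HMS}. We assume $n\geq1$. For $n=0$, the torus $L=T^m$ bounds no discs and meets $L^+$ once, and only Section \ref{sec:mirror-map} is needed.

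\subsection{The immersed Lagrangian}

Set $y_{n+1}=1$ and $q_j=1+(y_1+\dots+y_j)/y_{j+1}$. Then $q_0=1$, $q_n=x_0\cdots x_m$, and
\begin{equation}\label{eq:q}
q_j-1=\frac{y_j}{y_{j+1}}\,q_{j-1}\qquad(1\leq j\leq n).
\end{equation}
Let $D=\{q_1\cdots q_n=0\}$. By \eqref{eq:q}, a holomorphic curve in $X$ not contained in $D$ is the same as a tuple of functions $(x_1,\dots,x_m,q_1,\dots,q_n)$ satisfying the \emph{matching conditions}
\begin{equation}\label{eq:match}
\divi(q_j-1)=\divi(q_{j-1}),\qquad \divi(x_1\cdots x_m)\leq\divi(q_n).
\end{equation}
In these coordinates $X\setminus D=(\bC^*)^m\times(\bC\setminus\{0,1\})^n$ and $L^+=(0,\infty)^m\times(1,\infty)^n$. We grade $X$ by the volume form
\[
\Omega=\bigwedge_{i=1}^m d\log x_i\wedge\bigwedge_{j=1}^n d\log y_j=\bigwedge_{i=1}^m d\log x_i\wedge\bigwedge_{j=1}^n d\log(q_j-1),
\]
where the second equality follows from \eqref{eq:q} by induction on $j$.

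\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] (3,0) .. controls (4.2,2.1) and (-2.2,2.1) .. (-1,0)
 to[out=-60,in=-120] (1,0) to[out=60,in=120] (3,0)
 .. controls (4.2,-2.1) and (-2.2,-2.1) .. (-1,0)
 to[out=60,in=120] (1,0) to[out=-60,in=-120] (3,0);
\draw[dashed] (2,0)--(2,2);
\fill (0,0) circle (1.2pt) node[left] {$0$};
\fill (2,0) circle (1.2pt) node[right] {$1$};
\node at (-1.3,0) {$s$}; \node at (1,-.35) {$t$}; \node at (3.3,0) {$c$};
\node at (2.17,.68) {$a$}; \node at (2.17,1.65) {$b$};
\node at (.7,1) {$Q$}; \node at (1,-1.05) {$\Delta_-$};
\end{tikzpicture}
\caption{The curve $L_1$ and the ray $(1,\infty)$, up to isotopy.}
\label{fig:L1}
\end{figure}

The curve $L_1$ of Figure \ref{fig:L1} has double points $s,t,c$. Its complement consists of an upper and a lower triangle $\Delta_\pm$, and three bigons $B_0,B_1,B_\infty$ containing $0,1,\infty$. We choose $L_1$ so that $\Delta_+$ and $\Delta_-$ have the same spherical area. We also arrange that the ray $(1,\infty)$ crosses $\Delta_+$ near $c$, cutting off a quadrilateral $Q$ with vertices $s,t,a,b$. Then $L$ is the product of $m$ unit circles and $n$ copies of $L_1$, each with its bounding Spin structure.

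Each double point gives two dual Floer generators. Let $\partial_s,\partial_t,\partial_c$ be those which occur as inputs of the triangles, and $s,t,c$ their duals. The teardrop $\Delta_+\cup B_0$ avoids the poles of $d\log(q-1)$, the teardrop $\Delta_+\cup B_1$ contains one pole, and the triangles are rigid. This gives the degrees
\[
|c|=2,\quad |s|=|t|=0,\quad |\partial_s|=|\partial_t|=1,\quad|\partial_c|=-1.
\]
We write $\partial_{s_j}$ for $\partial_s$ in the $j$th copy of $L_1$ times the unit in all other factors, and similarly $\partial_{t_j}$. We label $a$ and $b$ so that $Q$ is a strip with input $a$ and output $b$, and grade $L^+$ so that $|a|=0$ and $|b|=1$.

\subsection{The symplectic form}

The standard K\"ahler form has potential
\[
\varphi_0=\tfrac14\sum_i|x_i|^2+\tfrac12\sum_j\log^2(|y_j|/\epsilon),
\]
where the small constant $\epsilon>0$ will be fixed in Section \ref{sec:skeleton}. When $m=0$ we omit the first sum, so that $X=T^*T^n$.

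\begin{lem}\label{lem:potential}
There is a K\"ahler potential $\varphi$ on $X$, invariant under conjugation and with $d\varphi=d\varphi_0$ outside a compact set, such that $L$ is an exact Lagrangian for $d^c\varphi$ and all $\partial_{s_j},\partial_{t_j}$ have positive action.
\end{lem}

\begin{proof}
Let $\psi(q)=\log(1+|q|^2)+4\log|q|-2\log|q-1|$. The function
\[
\varphi_1=\sum_{i=1}^m\log(|x_i|+|x_i|^{-1})+\sum_{j=1}^n\psi(q_j)
\]
is strictly plurisubharmonic on $X\setminus D$. By \eqref{eq:q},
\[
e^{\varphi_1}=|h|\prod_{i\geq1}(1+|x_i|^2)\prod_{j\geq1}(1+|q_j|^2),
\]
where $h$ is a unit times $x_0(q_1\cdots q_{n-1})^2q_n^3$. So $\varphi_1\to-\infty$ along $D$, and $\varphi_1\leq o(\varphi_0)$ at infinity. Let $\varphi$ be a regularised maximum of $\varphi_1$ and $\varphi_0-C$, with $C$ so large that $\varphi=\varphi_1$ near $L$.

The form $d^c\log(|x|+|x|^{-1})$ vanishes on the unit circle. The integral of $d^c\psi$ around a bounded region is its spherical area, which lies in $(0,4\pi)$, plus $8\pi$ if it contains $0$, minus $4\pi$ if it contains $1$. Since $L_1$ bounds $\Delta_+-\Delta_-$, it is exact. Integrating around $\Delta_+\cup B_1$ shows that the action of $\partial_s$ lies in $(0,4\pi)$. Integrating around $B_0$ shows that the actions of $\partial_s$ and $\partial_t$ add up to more than $8\pi$.
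\end{proof}

Linear interpolation between $\varphi$ and $\varphi_0$ is a Liouville homotopy. Throughout it, $L^+$ is a component of the real locus, hence conical. We count polygons using the integrable complex structure, for which $\varphi$ provides a maximum principle.

\subsection{Holomorphic polygons}

Call a stable holomorphic polygon in $X$ \emph{relevant} if its inputs along $L$ are among the $\partial_{s_j},\partial_{t_j}$, and it is either
\begin{itemize}
\item a disc with boundary on $L$, whose output lies on a component of $L\times_XL$ of degree at most $2$, or
\item a strip between $L^+$ and $L$ which raises the degree by $1$.
\end{itemize}
Let $\Delta$ stand for $\Delta_+$ or $\Delta_-$ in the first case, and for $Q$ in the second.

\begin{lem}\label{lem:polygons}
For a nonconstant relevant polygon, there is an index $j$ such that $q_j$ has output $c$ (for a disc) or goes from $a$ to $b$ (for a strip), and one of the following holds. Those of $x_1,\dots,x_m,q_1,\dots,q_n$ which are not mentioned are constant.
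\begin{enumerate}
\item The function $q_j$ covers $\Delta$ once, with inputs $\partial_s,\partial_t$.
\item We have $j<n$, the function $q_j$ covers $\Delta\cup B_0$ once, and $q_{j+1}$ covers one of the teardrops $\Delta_\pm\cup B_1$ once, with its corner at $s$.
\item We have $j=n$, and $q_n$ covers $\Delta\cup B_0$ once. At most one of $x_1,\dots,x_m$ is nonconstant, and it has a single zero.
\end{enumerate}
\end{lem}

\begin{proof}
Fix one of the functions $q_k$. Let $\nu_0,\nu_1,\nu_\pm\geq0$ be its multiplicities over $B_0,B_1,\Delta_\pm$, and put $\nu=\nu_++\nu_-$. The multiplicity over $B_\infty$ is zero. Let $N_s$ be the number of corners of type $\partial_s$ minus the number of type $s$, where the output counts as a corner of the dual type. Define $N_t,N_c$ likewise. At each double point, the triangles occupy two opposite quadrants and bigons occupy the other two. Hence $N_s=\nu-\nu_0$, $N_t=\nu-\nu_0-\nu_1$ and $N_c=\nu-\nu_1$, that is,
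\begin{equation}\label{eq:mult}
\nu_0=N_c-N_t,\qquad \nu_1=N_s-N_t,\qquad \nu=N_c+\nu_1 .
\end{equation}
For a strip, let $\nu_+$ be the multiplicity over $Q$, and let $N_c$ be the change of degree in this factor. The multiplicity over $\Delta_+\setminus Q$ is $\nu_+-N_c$ and there is no corner at $c$, so \eqref{eq:mult} still holds.

We have $N_s\geq0$ unless the output is $\partial_s$, and $N_t\geq0$ unless it is $\partial_t$. As $\nu_0\geq0$, it follows that $N_c\geq0$. So no factor has output $\partial_c$ or goes from $b$ to $a$, and each factor contributes nonnegatively to the degree.

If $x_i$ has no zero, where $i\geq1$, it is constant by the maximum principle (after reflection, for a strip). So by \eqref{eq:match} some $q_j$ is nonconstant; take the least such $j$. In this factor $\nu_1=0$ by \eqref{eq:match}. Thus $\nu=N_c$ and $N_s=N_t$, and the latter is nonnegative because there is only one output. Since $q_j$ is nonconstant, $N_c=1$. Hence $\nu=1$, and $(N_t,\nu_0)$ is $(1,0)$ or $(0,1)$. For a strip, the multiplicities over $\Delta_-$ and $\Delta_+\setminus Q$ add up to $\nu_1=0$, so it is $Q$ that is covered.

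This factor uses up the available degree. Every other factor therefore has $N_c=0$ and $N_t\geq0$, whence $\nu_0=N_t=0$ and $\nu=N_s=\nu_1$. By \eqref{eq:match}, this number vanishes except in the factor $j+1$, where it is the number of zeros of $q_j$. The claim about the $x_i$ also follows from \eqref{eq:match}.
\end{proof}

These are the green, yellow and pink discs of \cite{AS}. Each of the listed regions is carried by one component of the domain: a cut would leave two pieces joined at two nodes, which is impossible in a tree. Polygons in $\bC$ are automatically regular \cite[Section 13a]{Sei08}. The linearised operator in $X$ is obtained from the sum of the operators in the factors by imposing at most one complex linear matching condition, at the zero of $q_j$.

\subsection{Bounding cochains}

Let $\Def=(\bC^*)^m\times\bC^n\times\bC^n$. To a point $\beta=(\rho,u,v)$ we associate the local system with holonomies $\rho_i$ along $T^m$, and the cochain
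\[
\fb=\sum_{j=1}^n(u_j\partial_{s_j}+v_j\partial_{t_j}).
\]

\begin{lem}\label{lem:MC}
For every $\beta\in\Def$ we have $\sum_k\mu^k(\fb,\dots,\fb)=0$.
\end{lem}

\begin{proof}
A constant disc has at most one input in each factor, and each input adds $1$ to the degree of its output. So constant discs contribute $d\fb\pm\fb\cdot\fb$. This vanishes, as $\fb$ is closed and odd classes from different factors anticommute.

Pair the nonconstant discs of Lemma \ref{lem:polygons} by exchanging $\Delta_+$ with $\Delta_-$ in the factor $j$. In cases (2) and (3), parametrise the main component by the unit disc, with the corner of $q_j$ at $1$ and its zero at $0$. Then $q_j$ is the Riemann map onto $\Delta_\pm\cup B_0$, and replacing it by the other Riemann map preserves \eqref{eq:match}. In all cases we obtain an identification of moduli spaces which respects outputs and weights. These spaces are regular, because the automorphisms of the domain move the zero of $q_j$ freely.

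It remains to compare signs. The matching condition is complex linear, so it suffices to do this in the factor $j$. There each polygon has an even output and an even number of odd inputs, and its boundary follows the orientation of $L_1$ either everywhere or nowhere. By the rule of \cite[Section 7]{Sei11}, its sign is $-1$ exactly when its boundary contains the point marking the Spin structure. The boundaries of $\Delta_+$ and $\Delta_-$ partition $L_1$, and so do those of $\Delta_+\cup B_0$ and $\Delta_-\cup B_0$. Paired discs therefore cancel.
\end{proof}

Thus each $\beta\in\Def$ defines an object $E_\beta$. All operations are polynomial in $u,v,\rho^{\pm1}$, so these objects form a family $\mathbb E$ over the ring $B=\cO(\Def)$.

\subsection{Floer homology with the positive real locus}

\begin{lem}\label{lem:Koszul}
For some choice of signs, $CF^*(L^+,\mathbb E)$ is the Koszul complex over $B$, in degrees $0,\dots,n$, of
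\[
f_j=u_jv_j\pm u_{j+1}\quad(j<n),\qquad f_n=u_nv_n\pm1\pm\rho_1\pm\dots\pm\rho_m .
\]
\end{lem}

\begin{proof}
The generators are indexed by the set $I\subset\{1,\dots,n\}$ of factors in which they equal $b$. By Lemma \ref{lem:polygons}, each term of the differential adds one index $j$ to $I$. The function $q_j$ is a Riemann map, and we fix it to remove the translation symmetry. Case (1) contributes $\pm u_jv_j$. In the other cases, let $\zeta$ be the zero of $q_j$.

In case (2), the function $q_{j+1}$ is a strip from a point $p\in\{a,b\}$ to itself. Its boundary on $L_1$ stays in the closed teardrop and changes branch only at $s$. So $p$ lies on the boundary of the teardrop, which singles out one of the two. Then $q_{j+1}$ is a Riemann map onto this teardrop, slit along the ray from $p$ towards $1$. The height of $q_{j+1}^{-1}(1)$ in $\bR\times[0,1]$ is the harmonic measure of the slit seen from $1$. This increases from $0$ to $1$ as the slit grows. So $q_{j+1}(\zeta)=1$ determines both the slit and the translation, and the contribution is $\pm u_{j+1}$.

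In case (3), either all of $x_1,\dots,x_m$ are constant, which contributes $\pm1$, or one $x_i$ vanishes at $\zeta$. Model the strip on the upper half disc, with $L^+$ along the diameter. By reflection, $x_i$ must be the Blaschke product with zeros $\zeta,\bar\zeta$ and value $1$ at $\pm1$. This is a regular solution, and it contributes $\pm\rho_i$.

So the coefficient $f_{j,I}$ from $I$ to $I\cup j$ has the stated form, with signs that might depend on $I$. It is irreducible, and not proportional to any $f_{k,I'}$ with $k\neq j$. Lemma \ref{lem:MC} gives
\[
f_{k,I\cup j}f_{j,I}+f_{j,I\cup k}f_{k,I}=0,
\]
so unique factorisation shows that $f_{j,I}=\pm f_j$ for a fixed $f_j$. These signs anticommute on each square, so changing the signs of the generators gives the Koszul complex.
\end{proof}

Let $\cM\subset\Def$ be the common zero locus of the $f_j$. Eliminating $u_2,\dots,u_n$ leaves the equation $\pm u_1v_1\cdots v_n=\pm1\pm\rho_1\pm\dots\pm\rho_m$. Hence $\cM$ is smooth of codimension $n$, and it is abstractly isomorphic to $Y$.

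\subsection{The mirror map}\label{sec:mirror-map}

\begin{lem}\label{lem:phi}
There is a morphism $\phi\colon\cM\to Y$ such that, for $\beta\in\cM$, the object $E_\beta$ is mirror to $\bigoplus_k\cO_{\phi(\beta)}^{\oplus\binom nk}[-k]$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:HMS}, $CF^*(L^+,\mathbb E)$ is an object of the derived category of $\cO(Y)\otimes B$. By Lemma \ref{lem:Koszul} its only cohomology is $\cO(\cM)$, in degree $n$, so it is isomorphic to $\cO(\cM)[-n]$. The ring $\cO(Y)$ acts on this by $B$-linear maps, hence through a homomorphism $\phi^*\colon\cO(Y)\to\cO(\cM)$. Specialising at $\beta$, the mirror of $E_\beta$ is
\[
\phi_*\bigl(\cO(\cM)\otimes^{\mathbf L}_B\bC_\beta\bigr)[-n].
\]
Extend $f_1,\dots,f_n$ to local coordinates at $\beta$, and resolve $\bC_\beta$ by their Koszul complex. The $f_j$ vanish on $\cM$, and the other coordinates cut out $\beta$ in $\cM$. So the tensor product is $\bigoplus_k\bC_\beta^{\oplus\binom nk}[k]$ in the derived category of $\cM$.
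\end{proof}

\begin{lem}\label{lem:injective}
The map $\phi$ is injective.
\end{lem}

\begin{proof}
Suppose that $\phi(\beta)=\phi(\beta')=y$. Since $Y$ is smooth of dimension $m+n$, Lemma \ref{lem:phi} gives
\[
\dim HF^*(E_\beta,E_{\beta'})=2^n\cdot2^n\cdot\dim\operatorname{Ext}^*(\cO_y,\cO_y)=2^{m+3n}.
\]
On the other hand, the action filtration gives a spectral sequence converging to this group. Its first page is the cohomology of
\[
L\times_XL=T^m\times(S^1\sqcup\{6\text{ points}\})^n,
\]
twisted by the local system $\rho'/\rho$. This page vanishes if $\rho\neq\rho'$, and has dimension $2^m8^n=2^{m+3n}$ if $\rho=\rho'$. Hence $\rho=\rho'$, and the spectral sequence degenerates.

By strict unitality, the differential of the unit $e$ is $\mu^2(\fb',e)+\mu^2(e,\fb)=\pm(\fb-\fb')$. The classes $\partial_{s_j},\partial_{t_j}$ are linearly independent on the first page. If $\fb\neq\fb'$, the part of $\fb-\fb'$ of least action would therefore be a nonzero differential in the spectral sequence. So $\fb=\fb'$.
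\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
An injective endomorphism of a complex variety is surjective, by the Ax--Grothendieck theorem \cite{Ax}. Since $\cM\cong Y$, the map $\phi$ is bijective. As $Y$ is smooth and irreducible, $\phi$ is an isomorphism by Zariski's main theorem. Lemma \ref{lem:phi} gives the rest.
\end{proof}

\section{The mirror equivalence}

If $m=0$, then $L^+$ is a fibre of $T^*T^n$, and Theorem \ref{thm:HMS} is a case of \cite{A11}. From now on $m\geq1$ and $n\geq0$.

\subsection{The skeleton}\label{sec:skeleton}

Put $-y_j=\epsilon e^{p_j+i\theta_j}$ and $\pi_i=|x_i|^2/2$. The ambient space becomes $P=\bC^{m+1}\times(T^*S^1)^n$, with Liouville form
\[
d^c\varphi_0=\sum_i\pi_i\,d\arg x_i+\sum_jp_j\,d\theta_j
\]
and Liouville field $Z$. For $r\in[0,1]$, set
\[
w_0=x_0\cdots x_m,\qquad w_j=\epsilon(e^{p_j}-r)e^{i\theta_j},\qquad W=\sum_{j=0}^nw_j,\qquad X^r=W^{-1}(1).
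\]
Thus $X^0=X$, and every $X^r$ is real analytic. Consider the conic Lagrangians
\begin{gather*}
\Lambda_0=\{|x_0|=\dots=|x_m|,\ w_0\geq0\}\subset\bC^{m+1},\\
\bL=\{p=0\}\cup\{\theta=0,\ p\geq0\}\subset T^*S^1,\qquad \Lambda_n=\Lambda_0\times\bL^n\subset P.
\end{gather*}

\begin{prop}\label{prop:skeleton}
For small $\epsilon$, the manifolds $X^r$ form a Liouville homotopy of finite type, and the skeleton of $X^1$ is $\fc=X^1\cap\Lambda_n$.
\end{prop}

\begin{proof}
Let $J_j$ be the Poisson bracket $\{\Re w_j,\Im w_j\}$, and let $J=\sum_jJ_j=\{\Re W,\Im W\}$. Explicitly,
\[
J_0=\sum_i\Bigl|\frac{\partial w_0}{\partial x_i}\Bigr|^2\geq|w_0|^{\frac{2m}{m+1}},\qquad J_j=\epsilon^2e^{p_j}(e^{p_j}-r)\geq|w_j|^2-\epsilon^2 .
\]
On $X^r$ some $|w_j|$ is at least $1/(n+1)$. So for small $\epsilon$,
\[
J\geq\delta\Bigl(1+|w_0|+\sum_{j\geq1}|w_j|^2\Bigr),
\]
where $\delta>0$ depends only on $m,n$. In particular $X^r$ is a symplectic submanifold. Its Liouville field is the projection of $Z$ along the symplectic normal bundle. This is $Z-\xi_\eta$, where $\eta=ZW/J\in\bC$ and $\xi_\eta=\{\,\cdot\,,\Im(\bar\eta W)\}$, with $\eta$ treated as a constant in the bracket. Along its flow,
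\begin{equation}\label{eq:flow}
\dot w_j=Zw_j-J_j\eta,\qquad \dot p_j=p_j-\Re(\bar\eta w_j),\qquad \dot\pi_i=\pi_i-\Re(\bar\eta w_0).
\end{equation}
We have $Zw_0=\frac{m+1}2w_0$, and for $j\geq1$
\[
|Zw_j|=\epsilon|p_j|e^{p_j}\leq\epsilon+\epsilon^{-1/2}(|w_j|+\epsilon)^{3/2}.
\]
So $\eta=O(\epsilon^{-1/2})$ uniformly, and we fix $\epsilon$ small enough that $\epsilon|\eta|\leq\frac12$.

Let $\Sigma=\sum_{j=0}^n|w_j|$. Suppose that, for every $j$, we have $J_j\geq0$ and $Zw_j=\alpha_jw_j$ with $\alpha_j\geq1$. Then \eqref{eq:flow} and the triangle inequality bound the right derivative of $\Sigma$:
\begin{equation}\label{eq:triangle}
\dot\Sigma\geq\sum\alpha_j|w_j|-\Bigl|\sum\alpha_jw_j\Bigr|\geq\sum|w_j|-\Bigl|\sum w_j\Bigr|=\Sigma-1 .
\end{equation}
The supposition always holds for $j=0$. For $j\geq1$ we have $\alpha_j=p_j/(1-re^{-p_j})$, so it holds if $p_j\geq1$, and also if $r=1$ and $p_j\geq0$. If $p_j<1$, then $w_j$, $Zw_j$ and $J_j\eta$ are all $O(\epsilon)$. Hence $\dot\Sigma\geq\Sigma-1-O(\epsilon)$ everywhere. Together with \eqref{eq:flow}, this shows that the proper function
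\[
\Psi=\max_{i,j}(\Sigma,\ \epsilon|p_j|,\ \epsilon\pi_i)
\]
satisfies $\dot\Psi\geq\Psi/4$ wherever $\Psi\geq2$, for every $r$. The sublevel sets of a smoothing of $\Psi$ give the required family of Liouville domains.

Now let $r=1$, and consider a bounded forward orbit. If $p_j<0$, then $|w_j|\leq\epsilon|p_j|$, so $\dot p_j\leq p_j/2$ and the orbit escapes. Thus all $p_j\geq0$ for all time, and \eqref{eq:triangle} forces $\Sigma=1$. As $\sum w_j=1$, every $w_j$ is real and nonnegative. By \eqref{eq:flow}, $\pi_i-\pi_0$ grows exponentially unless it is zero. So the orbit lies in $\fc$.

Conversely, $\eta$ is real along $\Lambda_n$. The fields $Z$ and $\xi_1$ both preserve the loci $\Im w_j=0$, $p_j=0$, $\pi_i=\pi_0$ and $x=0$, and so they preserve $\Lambda_n$. The compact set $\fc$ is therefore invariant.
\end{proof}

The locus $\{x_i>0,\ \theta_j=\pi\}\subset X^r$ is a component of the real locus, because $w_0\geq1-n\epsilon$ on it. It gives an isotopy of conical Lagrangians starting at $L^+$. For $r=1$ it meets $\fc$ only at the smooth point
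\[
o_n=(x_i=1,\ p_j=0,\ \theta_j=\pi),
\]
and the intersection is transverse.

\subsection{Microsheaves and the base cases}\label{sec:inputs}

Let $\msh$ denote the sheaf of presentable categories of microsheaves \cite{NS}, and $\Mod$ the unbounded derived category of modules. Put $S=\bC[\rho_1^{\pm1},\dots,\rho_m^{\pm1}]$ and $\sigma=1+\rho_1+\dots+\rho_m$. We quote three results.

\begin{enumerate}
\item[(a)] \emph{Comparison} \cite[Theorem 1.4]{GPS}. Let $M$ be a stably polarised real analytic Liouville manifold with subanalytic isotropic skeleton $\fc$, which is deformation equivalent to a Weinstein manifold. Then $\cF(M)^{\mathrm{op}}$ is the category of compact objects of $\msh(\fc)$. A conical Lagrangian plane meeting $\fc$ transversely in one smooth point corepresents the microstalk there. (The hypothesis in \cite{GPS} is the existence of homological cocores, which is deformation invariant and holds for Weinstein manifolds.)
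\item[(b)] \emph{K\"unneth formula} \cite{KL,LNS}. For subanalytic conic Lagrangians, $\msh(U\times U')\simeq\msh(U)\otimes\msh(U')$, compatibly with restriction to conic open subsets.
\item[(c)] \emph{Nadler's theorem} \cite{Nad}. The restriction $\msh(\Lambda_0)\to\msh(\Lambda_0\setminus0)$ is restriction of scalars $\Mod(S/\sigma)\to\Mod S$, where $\Mod S$ is the category of local systems on $\Lambda_0\setminus0\simeq T^m$.
\end{enumerate}
Nadler writes out the proof of (c) for microsheaves of finite rank and records its extension to wrapped ones; we use the formulation in \cite[Section 2]{Gam}. Both earlier proofs of Theorem \ref{thm:HMS} also start from a version of (c).

We need one elementary example as well. A sheaf on $S^1$ with microsupport in $\bL$ is a complex with an endomorphism $z$, so $\msh(\bL)=\Mod\bC[z]$. Up to shift, the microstalk at $\theta=\pi$ is the underlying complex, and restriction to the open ray $\bL^\circ=\{\theta=0,\ p>0\}$ is $\cone(z)$.

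Let $\Lambda_n^\circ=\Lambda_n\setminus(0\times T^n)$, and take $r=1$. On $\Lambda_n^\circ$ we have $ZW\geq W>0$, so the flow of $Z$ identifies $\Lambda_n^\circ$ with $\fc\times\bR$. Near $\fc$, the hypersurface $\{\Re W=1\}$ is transverse to $Z$, and its Reeb flow identifies it with the contactisation of $X^1$. Thus near $\Lambda_n^\circ$, the space $P$ is the symplectisation of this contactisation, and
\begin{equation}\label{eq:cone}
\msh(\fc)\simeq\msh(\Lambda_n^\circ).
\end{equation}
Here $X^r$ is stably polarised by $dW$ and the standard trivialisation of $TP$. For $r=0$, this induces the grading by $\Omega$ and the trivial background class.

\subsection{Gluing}

Adding one variable $y_j$ is mirror to the following affine blowup.

\begin{lem}\label{lem:blowup}
Let $g$ be a nonzerodivisor in a commutative $\bC$-algebra $A$, and let $A'=A[z,z']/(zz'-g)$. Then $N\mapsto(N,\cone(z|N))$ is an equivalence
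\[
\Phi\colon\Mod A'\longrightarrow\Mod A[z]\times_{\Mod A}\Mod(A/g),
\]
where the fibre product is formed using $\cone(z)$ and restriction of scalars.
\end{lem}

\begin{proof}
The functor is defined because $A'/z=(A/g)[z']$. It is obtained from the case $A=\bC[g]$ by passing to $A$-module objects, an operation which commutes with fibre products. So we may assume that $A=\bC[g]$ and $A'=\bC[z,z']$.

Resolve $\bC[g]\to\bC$ by $\bC\langle g,h\rangle$ with $dh=g$. Resolve $\bC[g,z]$ by $\bC\langle g,z,\kappa\rangle$ with $d\kappa=zg-gz$. An object of the fibre product is then a module over the latter algebra, together with a nullhomotopy $h$ of $g$ on $\cone(z)$. The four matrix entries of $h$ are operators $\tilde z,\alpha,\alpha',\gamma$ of degrees $0,-1,-1,-2$, with $d\tilde z=0$ and
\[
d\alpha=g-\tilde zz,\qquad d\alpha'=g-z\tilde z,\qquad d\gamma=\kappa-z\alpha+\alpha'z .
\]
So the fibre product is $\Mod G$, where $G$ is the free dg algebra on $g,z,\kappa,\tilde z,\alpha,\alpha',\gamma$. Cancelling $\gamma$ against $\kappa$ and $\alpha$ against $g$ leaves $\bC\langle z,\tilde z,\alpha'\rangle$ with $d\alpha'=\tilde zz-z\tilde z$. Hence $G\simeq\bC[z,\tilde z]$, with $g=z\tilde z$.

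Since $\Phi$ preserves underlying complexes, it is restriction along an algebra map $G\to\bC[z,z']$. This map sends $z$ to $z$ and $g$ to $zz'$. It therefore sends $\tilde z$ to $z'$, and is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HMS}]
Let $R_n=S[z_0,\dots,z_n]/(z_0\cdots z_n-\sigma)=\cO(X_{n,m})$. We show by induction on $n$ that the restriction $\msh(\Lambda_n)\to\msh(\Lambda_n^\circ)$ is restriction of scalars
\[
\Mod(R_n/z_0)\to\Mod R_n,
\]
and that the microstalk at $o_n$ is the forgetful functor, up to shift. For $n=0$ this is (c).

For the inductive step, use the open cover
\[
\Lambda_{n+1}^\circ=(\Lambda_n^\circ\times\bL)\cup(\Lambda_n\times\bL^\circ),
\]
whose overlap is $\Lambda_n^\circ\times\bL^\circ$. By the sheaf property and (b),
\[
\msh(\Lambda_{n+1}^\circ)\simeq\Mod R_n[z]\times_{\Mod R_n}\Mod(R_n/z_0).
\]
By Lemma \ref{lem:blowup}, this is the category of modules over $R_n[z,z']/(zz'-z_0)$. That ring is $R_{n+1}$, with $z$ as $z_{n+1}$ and $z'$ as the new $z_0$. Again by (b), $\msh(\Lambda_{n+1})=\Mod(R_n/z_0)[z]$, and its restriction functor is $N\mapsto(N,\cone(z|N))$. This is $\Phi$ applied to $N$ with $z'$ acting by zero, as claimed. The point $o_{n+1}$ lies in $\Lambda_n^\circ\times\bL$, where its microstalk is the forgetful functor on $\Mod R_n[z]$. This completes the induction.

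By Proposition \ref{prop:skeleton}, we may apply (a) to the completion of $X^1$. Using \eqref{eq:cone}, we find that $\cF(X)^{\mathrm{op}}$ is the category of perfect $R_n$-modules, and that $L^+$ corresponds to a shift of the free module of rank one. Hence $L^+$ split-generates, and its wrapped Floer cohomology is $R_n$. Since $X_{n,m}$ is smooth and affine, perfect $R_n$-modules form $D^b\mathrm{Coh}(X_{n,m})$.
\end{proof}

\end{document}
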